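\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Pf}{\noindent{\it Proof: \ }}
\newcommand{\QED}{\hfill$\diamondsuit$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A complete devil's staircase and quasiperiodic ground states\\ for the Lawrence--Doniach model\\ in a parallel field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of the Lawrence--Doniach energy for a stack of superconducting planes of width $2L$ in a parallel field $H$. The Josephson coupling $r\in(0,1)$ is fixed, and no periodicity is assumed. Two patterns are known to minimize in the limit $r\to0$: vortex planes in a sample of fixed width, and a period-2 lattice in a fixed period cell. We prove that for $\sqrt L\lesssim H\lesssim L$ the periods 1 and 2 are only the first of infinitely many. All ground states at a given field have the same mean number $\nu(H)$ of vortices per gap, and $\nu$ is a complete devil's staircase. Each rational value $P/Q$ is taken on an interval of fields, where there is a unique periodic ground state, of period $Q$ in the layers. The remaining fields form an uncountable set of Hausdorff dimension zero. At these fields the ground states are exactly the Sturmian arrangements of vortices, and none is periodic. For $\sqrt L\ll H\ll L$ we compute the widths of all the steps.
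\end{abstract}

\section{Introduction}

Alama, Berlinsky \& Bronsard proved two contrasting theorems on layered superconductors in a parallel field, both for small Josephson coupling $r$. In a sample of fixed width the vortices line up in the ``vortex planes'' of Theodorakis and Kuplevakhsky \cite{ABB1,Th,K}. Among periodic configurations the preferred one is the staggered lattice of Bulaevski\u\i\ \& Clem, which has period 2 in the layers \cite{ABB2,BC}. Section~8 of \cite{ABB2} traces the difference to a competition between an edge term and a bulk term. It also points out that the expansion in $r$ must break down if the sample is widened at fixed $r$.

This leaves open what the ground state of a wide sample of a given material is. We answer the question in a range of strong fields. The answer is not a choice between the two known patterns.

\medskip\noindent{\bf The Lawrence--Doniach model.}\
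We use the units and the two-dimensional geometry of \cite{ABB1,ABB2}. The planes lie at heights $z_n=np$, $n\in\ZZ$, and occupy $|x|\le L$. The field points along the planes, perpendicular to the $xz$-section. In a minimizer it does not depend on $z$ within a gap. Choose a gauge with $A_x(x,z_n)=0$ and put $\Theta_n=-\int_{z_{n-1}}^{z_n}A_z\,dz$. Then the field in the $n$th gap is $\Theta_n'/p$, and the Gibbs energy \cite{LD} is a constant multiple of
\begin{equation}\label{gibbs}
\sum_n\int_{-L}^L\Big\{\frac{|\psi_n'|^2}{\kappa^2}+\frac12(|\psi_n|^2-1)^2
+\frac r2\big|\psi_ne^{i\Theta_n}-\psi_{n-1}\big|^2
+\frac1{\kappa^2}\Big(\frac{\Theta_n'}p-H\Big)^2\Big\}\,dx .
\end{equation}
Here $\psi_n$ (complex) and $\Theta_n$ (real) belong to $H^1(-L,L)$, and no boundary condition is imposed. The remaining gauge freedom is to multiply each $\psi_n$ by a constant phase and add compensating constants, modulo $2\pi$, to the $\Theta_n$.

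A {\it ground state} is a configuration with $|\psi_n|\le1$ whose energy cannot be lowered by changing finitely many of the pairs $(\psi_n,\Theta_n)$. Limits of minimizers for finite stacks have this property. When the order parameters do not vanish, let $\Psi_n$ be a continuous argument of $\psi_n\overline{\psi}_{n-1}e^{i\Theta_n}$, the gauge-invariant phase difference. Josephson vortices sit where $\Psi_n$ is an odd multiple of $\pi$. The {\it vortex number} $k_n$ of the $n$th gap is the number of odd multiples of $\pi$ between $\Psi_n(-L)$ and $\Psi_n(L)$.

\medskip\noindent{\bf Results.}\
Fix any $\kappa,p>0$ and any $r\in(0,1)$. We consider fields
$$a_1\sqrt L\le H\le a_2L,$$
where $a_2$ is arbitrary and $a_1$ is a large constant. In this range a ground state is determined by its vortex numbers. These are spread over the gaps as evenly as possible, with a mean $\nu(H)$ that depends only on the field. The function $\nu$ is continuous and nondecreasing, and it rises by about one for each flux quantum applied per gap.

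Every rational value $P/Q$ of $\nu$ persists over an interval of fields, and the periodic ground state there has least period $Q$. Vortex planes are the case $Q=1$. For $Q=2$, neighboring gaps are out of phase on the center line of the sample, as in the staggered lattice. The intervals fill the field axis up to an uncountable set of dimension zero. On that set $\nu$ is irrational and {\it no periodic ground state exists}. (See Theorem~\ref{main}, and Corollary~\ref{finite} for finite stacks.)

The longer periods are not a small correction. Let $\sigma=(1-r)p^2$. For $\sqrt L\ll H\ll L$ the vortex planes occupy a fraction $\sqrt{\sigma/(4+\sigma)}$ of the field axis. When $p$ is small, periods 1 and 2 together occupy a fraction of only about $\frac34\sqrt\sigma$.

\medskip\noindent{\bf Physical background.}\
The condition $r<1$ describes the two-dimensional regime, in which superconductivity survives arbitrarily strong parallel fields \cite{KLB}. Koshelev \cite{Ko} analyzed the competition between edge and bulk by averaging. He kept $|\psi_n|$ constant and assumed an alternating solution, and found a crossover from vortex planes to the staggered lattice at $L\sim H$.

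Our fields satisfy $Hp\gg\kappa$, and there $|\psi_n|$ cannot be frozen. Its response cancels the leading part of the bulk term. This is visible in section~6 of \cite{ABB2}, where the coupling of adjacent gaps carries the factor $1-H^2p^2/(H^2p^2+2\kappa^2)$. Per layer, the bulk term is then of order $L/H^4$, while the edge term is of order $1/H$. Changing the vortex number of one gap costs an energy of order $1/L$. In our range the last two effects dominate, and the planes act like the rungs of a Josephson ladder, coupled only along the two edges of the sample.

Devil's staircases have been found for such ladders in the physics literature \cite{Ka,DT,GK}. Commensurability effects for layered superconductors at low fields were studied in the London approximation by Levitov \cite{Le}. Complete staircases are classical for Frenkel--Kontorova chains and for lattice gases with convex repulsion \cite{Au,BB,Hu,PU}; see \cite{SX1,SX2} for recent work. Our limiting step widths are those of Aubry's solvable chain \cite{Au}. Later rigorous work on the Lawrence--Doniach energy, such as \cite{ABS,BP}, concerns energy asymptotics and critical fields. We know of no earlier proof of a devil's staircase, or of the absence of periodic ground states, for this model.

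\medskip\noindent{\bf Methods.}\
Convergence to a ladder energy would not prove the theorem. The phases of period $Q$ are selected by energy differences exponentially small in $Q$, and any fixed error hides all but finitely many of them. We therefore keep the error, and show that it preserves a sign condition at every distance.

An explicit change of variables, an exact form of the averaging in \cite{Ko}, turns (\ref{gibbs}) into a ladder energy plus a small local remainder. We then eliminate all continuous variables and obtain an energy for the integers $k_n$, with many-body interactions of infinite range. The central estimate shows that this energy has the strict twist property. The ordering of minimizers then follows by the crossing method of Aubry--Le Daeron and Bangert \cite{AL,Ba}; see \cite{MR} for interactions beyond nearest neighbors. As in Mather's theory \cite{Ma}, the steps come from corners of the mean energy. We compute its second derivative and find that it is purely atomic. Apart from elementary facts on Sturmian sequences \cite{MH}, we prove everything we use.

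\medskip
Section~2 contains the theorem and the first estimates. The change of variables is made in section~3 and the reduction to vortex numbers in section~4. Section~5 proves the twist property, and section~6 studies the mean energy. The proof is completed in section~7.

\section{Variational formulation.}

For $\nu,t\in\RR$ let
$$k^{t,\nu}_n=\lfloor n\nu+t\rfloor-\lfloor(n-1)\nu+t\rfloor .$$
For irrational $\nu$, the {\it Sturmian sequences} of slope $\nu$ are these sequences and those obtained by using $\lceil\cdot\rceil$ in place of $\lfloor\cdot\rfloor$. The shifts of any one of them are dense among them all, for pointwise convergence \cite{MH}. Let $\lambda\in(0,1)$ solve $\lambda+\lambda^{-1}=2+\sigma$.

\begin{thm}\label{main}
Let $0<r<1$ and $\kappa,p,a_2>0$. There are constants $a_1,c,C>0$ and $q_1,q_2\in(0,1)$ with the following property. For every $L$ there is a continuous nondecreasing function $\nu$ on $J_L=[a_1\sqrt L,\,a_2L]$, with $|\pi\nu(H)-HpL|\le C$, such that:
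\begin{enumerate}
\item[(i)] For every $H\in J_L$ ground states exist. In each of them the $\psi_n$ do not vanish, $\big||\psi_n|^2-(1-r)\big|\le C\sqrt L/H$, and
\begin{equation}\label{balance}
|k_{n+1}+\dots+k_{n+j}-j\nu(H)|\le1\qquad\mbox{for all }n\in\ZZ,\ j\ge1 .
\end{equation}
Two ground states with the same vortex numbers are gauge equivalent.
\item[(ii)] If $\nu(H)$ is irrational, the sequences $(k_n)$ of the ground states are exactly the Sturmian sequences of slope $\nu(H)$. No ground state is periodic in $n$.
\item[(iii)] If $\nu(H)=P/Q$ in lowest terms, there is exactly one periodic ground state up to gauge and shifts in $n$. Its least period is $Q$, and its vortex numbers are $k^{0,P/Q}$.
\item[(iv)] If $P/Q$ is in the interior of $\nu(J_L)$, then $\nu^{-1}(P/Q)$ is an interval of length between $cq_1^Q/L$ and $Cq_2^Q/L$. The set where $\nu$ is irrational has Hausdorff dimension zero. It is uncountable when $L$ is large.
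\item[(v)] Fix $Q$, and let the position $H$ of the interval in (iv) satisfy $H/\sqrt L\to\infty$ and $H/L\to0$. Then its length is $\frac{\pi}{pL}(w_Q+o(1))$, where
$$w_Q=\frac{\sigma^2}{\sqrt{\sigma(4+\sigma)}}\,\frac{Q\lambda^Q}{(1-\lambda^Q)^2}.$$
\end{enumerate}
\end{thm}

\noindent{\bf Scaling.}\
Put $x=Ly$, replace $\psi_n$ by $\sqrt{1-r}\,\psi_n$, and set
$$\theta=HpL,\qquad\Lambda=r\kappa^2L^2,\qquad\ell=\frac\Lambda\theta,\qquad
\mu=\frac\ell{2\theta},\qquad\eta=\ell\Lambda^{-1/4},\qquad\alpha=\frac{1-r}{2r}.$$
From now on integrals are over $-1<y<1$, $\|\cdot\|$ is the $L^2$ norm, and $\bar v=\frac12\int v$ for real functions $v$. Up to a positive factor and a constant per layer, (\ref{gibbs}) becomes $\sum E_n$, where $B_n=\Theta_n'-\theta$ and
\begin{equation}\label{En}
E_n=X_n-\Lambda\,{\rm Re}\!\int\psi_n\overline\psi_{n-1}e^{i\Theta_n},\qquad
X_n=\int|\psi_n'|^2+\alpha\Lambda(|\psi_n|^2-1)^2+\sigma^{-1}B_n^2 .
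\end{equation}
Since $\ell=r\kappa^2L/(Hp)$ and $\eta=(r\kappa^2)^{3/4}\sqrt L/(Hp)$, the condition $H\in J_L$ reads
\begin{equation}\label{range}
\ell\ge\ell_0,\qquad\eta\le\eta_0 .
\end{equation}
Here $\ell_0$ is fixed by $a_2$, and we are free to take $\eta_0$ as small as we wish by choosing $a_1$. We assume (\ref{range}) throughout, keep $\Lambda$ fixed, and use $\theta$ as the parameter. Constants depend only on $\alpha,\sigma,\ell_0$ unless we say otherwise. We shall often use
\begin{equation}\label{small}
\mu\theta=\tfrac12\ell,\quad\mu\Lambda=\tfrac12\ell^2,\quad\mu\ell^2=\tfrac12\eta^4,\quad
\mu\Lambda^{1/2}=\tfrac12\eta^2,\quad\ell^2/\theta=\eta^4/\ell .
\end{equation}

\begin{lem}\label{compact}
Fix $L$ and $H$. Consider a sequence of ground states, or of minimizers for finite stacks whose ends tend to $\pm\infty$. After gauge changes, a subsequence converges to a ground state, uniformly in each layer. In particular, ground states exist.
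\end{lem}
\Pf
For a finite stack, minimizers exist by the direct method. They satisfy $|\psi_n|\le1$ in the original units, since projection onto the unit disk decreases each term of (\ref{gibbs}). Replacing one pair $(\psi_n,\Theta_n)$ by $(1,\theta y)$ shows that $X_n\le C\Lambda$. Normalize $\Theta_n(0)\in[0,2\pi)$ and extract a subsequence converging weakly in $H^1$ for each $n$. The $X_n$ are lower semicontinuous. Different indices interact only through the Josephson terms, which are continuous under uniform convergence. Hence minimality passes to the limit.
\QED

\begin{lem}\label{first}
A ground state satisfies $X_n\le C\ell^2$ and $\big||\psi_n|-1\big|\le C\eta$ for all $n$.
\end{lem}
\Pf
For $u=\psi_n\overline\psi_{n-1}e^{i\Theta_n}$ we have $i\theta u=u'-(\psi_n\overline\psi_{n-1})'e^{i\Theta_n}-iB_nu$. The order parameters are bounded, so
$$\Lambda\Big|\int u\Big|\le C\ell\,(1+X_n^{1/2}+X_{n-1}^{1/2}).$$
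The replacement used above now gives $X_n\le C\ell(1+\sup_jX_j^{1/2})$. The supremum is finite, and therefore $X_n\le C\ell^2$. Thus $\|\,|\psi_n|-1\|\le C\ell\Lambda^{-1/2}$ and $\|\,|\psi_n|'\|\le C\ell$. The inequality
\begin{equation}\label{sob}
\|g\|_\infty^2\le\tfrac12\|g\|^2+2\|g\|\,\|g'\|
\end{equation}
gives the second claim.
\QED

We may therefore write $\psi_n=f_ne^{i\phi_n}$, $V_n=\phi_n'$ and $\Psi_n=\phi_n-\phi_{n-1}+\Theta_n$. Then
\begin{gather}
E_n=\int f_n'^2+f_n^2V_n^2+\alpha\Lambda(f_n^2-1)^2+\sigma^{-1}B_n^2-\Lambda f_nf_{n-1}\cos\Psi_n,\label{polar}\\
\Psi_n'=\theta+V_n-V_{n-1}+B_n.\label{stokes}
\end{gather}
Conversely, any $(f_n,V_n,B_n,\Psi_n)$ satisfying (\ref{stokes}) defines a configuration up to gauge. Changing finitely many of these functions is an allowed variation.

\section{Removing the fast oscillations.}

We introduce real functions $g_n,\Phi_n\in H^1$ and $v_n,b_n\in L^2$, subject to
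\begin{equation}\label{slow}
\Phi_n'=\theta+d_n,\qquad d_n:=v_n-v_{n-1}+b_n .
\end{equation}
With $C_n=\cos\Phi_n$ and $S_n=\sin\Phi_n$, put
\begin{equation}\label{change}
\begin{aligned}
f_n&=1+g_n+\mu(C_n+C_{n+1}),&\qquad V_n&=v_n+\mu(S_{n+1}-S_n)',\\
\Psi_n&=\Phi_n+\mu\big(S_{n+1}+S_{n-1}-(2+\sigma)S_n\big),&B_n&=b_n-\sigma\mu S_n'.
\end{aligned}
\end{equation}
Under this substitution (\ref{slow}) is equivalent to (\ref{stokes}). Let $\|g\|_\Lambda^2=\int g'^2+4\alpha\Lambda g^2$. Define the ladder energy and a transfer term by
\begin{gather*}
E_n^0=\|g_n\|_\Lambda^2+\|v_n\|^2+\sigma^{-1}\|b_n\|^2-\ell\,[S_n(1)-S_n(-1)],\\
\tau_n=\ell\int(v_nC_{n+1}-g_n'S_{n+1}).
\end{gather*}
The remainder $R_n$ is defined by
\begin{equation}\label{normal}
E_n=E_n^0-\tfrac14(4+\sigma)\ell^2+\tau_n-\tau_{n-1}+R_n .
\end{equation}
It involves only the indices $n-2,\dots,n+1$. It extends holomorphically to complex values of the functions and of $\theta$, if squared norms are read as integrals of squares.

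\begin{lem}\label{nf}
Suppose that $\|g_j\|_\Lambda,\|v_j\|,\|b_j\|\le Y$ for $n-2\le j\le n+1$, where $1\le Y\le Y_0\ell$. Then
$$|R_n|\le C\eta Y^2,$$
with $C$ depending also on $Y_0$. The same holds for complex values, provided $|{\rm Im}\,\Phi_j|\le Y_0$ and $\theta$ is within distance 1 of the range (\ref{range}).
\end{lem}
\Pf
Write $\approx$ for equality up to $O(\eta Y^2)$. The functions $C_j,S_j$ are bounded. By (\ref{sob}),
$$\|g_j\|_\infty\le C\eta,\qquad\ell\|g_j\|_\infty\le C\eta Y,\qquad\ell^2\|g_j\|\le C\eta^2Y .$$
Also $\mu S_j'=\frac\ell2C_j$ and $\mu C_j'=-\frac\ell2S_j$, up to errors $O(\mu Y)$ in $L^2$. Together with (\ref{small}), this gives
\begin{align*}
\int f_n'^2&\approx\int\big(g_n'-\tfrac\ell2(S_n+S_{n+1})\big)^2,&
\int f_n^2V_n^2&\approx\int\big(v_n+\tfrac\ell2(C_{n+1}-C_n)\big)^2,\\
\alpha\Lambda\int(f_n^2-1)^2&\approx4\alpha\Lambda\int g_n^2,&
\sigma^{-1}\int B_n^2&\approx\sigma^{-1}\int\big(b_n-\tfrac{\sigma\ell}2C_n\big)^2 .
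\end{align*}
For $\Xi=\Phi_i+\Phi_j$ we have $2\theta\cos\Xi=(\sin\Xi)'-(d_i+d_j)\cos\Xi$. Hence $\ell^2\int\cos(\Phi_i+\Phi_j)\approx0$, including when $i=j$. The terms above that carry the factor $\ell^2$ add up to
\begin{equation}\label{cancel}
\frac{\ell^2}4\int\big[2-2\cos(\Phi_n+\Phi_{n+1})+\sigma C_n^2\big]\approx\frac{\ell^2}4(4+\sigma).
\end{equation}
Note that the amplitude and phase contributions to $\cos(\Phi_n-\Phi_{n+1})$ have cancelled.

For the Josephson term let $U=(1+g_n)(1+g_{n-1})$. Taylor expansion gives
$$f_nf_{n-1}\cos\Psi_n=UC_n+\mu\big[\cos(\Phi_n+\Phi_{n+1})+\cos(\Phi_n+\Phi_{n-1})+2+\sigma S_n^2\big]$$
with an error $O(\mu|g_n|+\mu|g_{n-1}|+\mu^2)$. Multiply by $-\Lambda$ and integrate. The error contributes $\approx0$, and the bracket contributes $\approx-\frac12(4+\sigma)\ell^2$. Since $\theta C_n=S_n'-d_nC_n$,
\begin{align*}
-\Lambda\int UC_n&=-\ell\,[US_n]_{-1}^1+\ell\int(U'S_n+Ud_nC_n)\\
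&\approx-\ell\,[S_n]_{-1}^1+\ell\int\big((g_n'+g_{n-1}')S_n+d_nC_n\big).
\end{align*}
The cross terms of the three squares above are
$$\ell\int\big(-g_n'(S_n+S_{n+1})+v_n(C_{n+1}-C_n)-b_nC_n\big).$$
Added to the last integral of the preceding display, they give exactly $\tau_n-\tau_{n-1}$. Collecting terms proves the estimate. No step used that the variables are real.
\QED

\noindent{\bf Edge coordinates.}\
We describe the endpoint values of $\Phi_n$ by numbers $k_n,s_n,\gamma_n$:
\begin{equation}\label{edge}
\Phi_n(1)=\tfrac\pi2+s_n+\gamma_n,\qquad\Phi_n(-1)=-\tfrac\pi2-2\pi k_n-(s_n-\gamma_n).
\end{equation}
By (\ref{slow}), this means that
\begin{equation}\label{bbar}
\bar b_n=s_n-\beta_n,\qquad\beta_n:=\theta-\tfrac\pi2-\pi k_n+\bar v_n-\bar v_{n-1}.
\end{equation}
With $b_n^\circ=b_n-\bar b_n$, we take as independent variables
$$k_n\qquad\mbox{and}\qquad\xi_n=(g_n,v_n,b_n^\circ,s_n,\gamma_n).$$
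They determine $b_n$ and $\Phi_n$, even if $k_n$ is not an integer. We use the Hilbert norm
$$|\xi_n|^2=\|g_n\|_\Lambda^2+\|v_n\|^2+\|b_n^\circ\|^2+\ell(s_n^2+\gamma_n^2).$$
When $k_n$ is an integer, the edge term of $E_n^0$ equals
$$-\ell\cos(s_n+\gamma_n)-\ell\cos(s_n-\gamma_n)=-2\ell\cos s_n\cos\gamma_n.$$

\begin{prop}\label{apriori}
There are constants $A_0,\delta>0$ such that every ground state has the form (\ref{change}), where $k_n$ is its vortex number and
$$|\xi_n|\le A_0,\qquad|\theta-\pi k_n|\le A_0,\qquad|s_n|+|\gamma_n|\le\tfrac\pi2-2\delta .$$
\end{prop}
\Pf
\step1 Inverting (\ref{change}).
By Lemma~\ref{first}, $\|\Psi_n'-\theta\|\le C\ell$. The map
$$\Phi\mapsto\big(\Psi_n-\mu(S_{n+1}+S_{n-1}-(2+\sigma)S_n)\big)_n$$
is a contraction for the uniform distance. Since $\mu\theta=\ell/2$, it preserves the closed set where $\sup_n\|\Phi_n'-\theta\|\le C'\ell$, for a suitable $C'$. Its fixed point determines $g_n,v_n,b_n$ through (\ref{change}). If $Y\ge1$ is the least bound for all $\|g_n\|_\Lambda,\|v_n\|,\|b_n\|$, then $Y\le C\ell$.

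Choose integers $k_n$ so that $|s_n|\le\pi/2$. Add multiples of $2\pi$ to $\Phi_n$ and $\Psi_n$ so that $|\gamma_n|\le\pi$. In each comparison below the terms $\tau_j$ telescope, and only a bounded number of the $R_j$ change.

\step2 Uniform bounds.
Replace $g_n$ and $v_n$ by zero. For $j=n,n+1$ set $b_j^\circ=0$ and $s_j=\gamma_j=0$, and choose the integer $k_j$ so that $|\bar b_j|\le\pi/2$. Minimality and Lemma~\ref{nf} give
$$\|g_n\|_\Lambda^2+\|v_n\|^2+\sigma^{-1}\|b_n\|^2+2\ell(1-\cos s_n\cos\gamma_n)\le C+C\eta Y^2 .$$
Taking the supremum over $n$ shows that $Y\le C$ if $\eta_0$ is small. It follows that $|\xi_n|\le C$. Then $|\theta-\pi k_n|\le C$ by (\ref{bbar}).

\step3 The edge phases.
Fix $\delta_1\in(0,\pi/2)$ with $2\delta_1^2/\sigma\le\ell_0\sin\delta_1$. Change only $k_n,s_n,\gamma_n$, as follows. Choose the integer $k_n$ so that $|\beta_n|\le\pi/2$, and take $\gamma_n=0$. Choose $s_n$ with $|s_n-\beta_n|\le\delta_1$ and $|s_n|\le\pi/2-\delta_1$. For this competitor
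$$2\sigma^{-1}\bar b_n^2-2\ell\cos s_n\cos\gamma_n\le-\ell\sin\delta_1 .$$
Hence the ground state satisfies $2\cos s_n\cos\gamma_n\ge\sin\delta_1-C\eta$. Comparing it instead with the configuration in which only $\gamma_n$ is set to zero gives $2\ell\cos s_n(1-\cos\gamma_n)\le C\eta$. So $|s_n|$ stays away from $\pi/2$, and $\gamma_n=O(\eta^{1/2})$. This proves the last inequality.

Finally $\Psi_n=\Phi_n+O(\mu)$. By (\ref{edge}), $\Psi_n(1)\in(0,\pi)$ and $\Psi_n(-1)+2\pi k_n\in(-\pi,0)$. Thus $k_n$ is the vortex number.
\QED

In particular, the $\Psi_n(\pm1)$ of a ground state are not multiples of $\pi$. Vortex numbers therefore pass to the limit in Lemma~\ref{compact}.

\section{Reduction to the vortex numbers.}

Call a real sequence $k$ {\it admissible} if $|\theta-\pi k_n|\le A_0+3\pi$ for all $n$. Fix a smooth even function $W$, with $W''$ constant near infinity, such that
$$0<c\le W''\le1,\qquad W(t)\ge1-\cos t\ \mbox{ on }\RR,\qquad W(t)=1-\cos t\ \mbox{ for }|t|\le\tfrac\pi2-\delta .$$
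To construct it, choose $W''\ge\cos$ on $[0,\pi]$ and integrate twice. Then $W\ge2$ beyond $\pi$. Define
\begin{equation}\label{F}
F_n(k,\xi,\theta)=\|g_n\|_\Lambda^2+\|v_n\|^2+\sigma^{-1}\|b_n\|^2+\ell W(s_n+\gamma_n)+\ell W(s_n-\gamma_n)+\zeta_nR_n .
\end{equation}
Here $\zeta_n$ is a smooth cutoff in $\xi_{n-2},\dots,\xi_{n+1}$, built from the norm $|\cdot|$ with the weight $\ell$ replaced by 1. It does not depend on $\theta$, and it is the same function for every $n$. It has bounded support and equals 1 when these four variables satisfy $|\xi_j|\le A_1$. The constant $A_1>A_0$ is chosen below, and $\eta_0$ is chosen after it.

Lemma~\ref{nf} applies in a complex neighborhood of fixed size of the support of $\zeta_n$. By Cauchy's estimates, for admissible $k$,
\begin{equation}\label{cauchy}
\mbox{the derivatives of $\zeta_nR_n$ in $(k,\xi,\theta)$ of order at most 4 are $O(\eta)$.}
\end{equation}
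The other terms of $F_n$ have bounded derivatives on bounded sets, uniformly in $\ell\ge\ell_0$. This is the reason for the weight $\ell$ in the norm.

\begin{lem}\label{elim}
For each admissible $k$, the formal sum $\sum F_n$ has a unique bounded critical point $\xi(k)=\xi(k,\theta)$. For a suitable $A_1$ it satisfies $|\xi_n(k)|\le A_1$. It is of class $C^2$ in $(k,\theta)$, and $\partial_\theta\xi$ is bounded. The functions
$$e_l(k,\theta)=F_l(k,\xi(k),\theta),\qquad m_l(k,\theta)=(\partial_\theta F_l)(k,\xi(k),\theta)$$
commute with shifts in $n$, and for some $q<1$
\begin{equation}\label{decay}
\Big|\frac{\partial\xi_l}{\partial k_n}\Big|+\Big|\frac{\partial e_l}{\partial k_n}\Big|+\Big|\frac{\partial m_l}{\partial k_n}\Big|\le Cq^{|l-n|},\qquad
\Big|\frac{\partial^2e_l}{\partial k_j\partial k_n}\Big|\le Cq^{|l-j|+|l-n|}.
\end{equation}
These functions and their derivatives are continuous under pointwise convergence of admissible sequences.
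\end{lem}
\Pf
The Hessian ${\cal A}$ of $\sum F_n$ in $\xi$ is a symmetric operator of finite range. By (\ref{cauchy}) and the choice of $W$, we have $c\le{\cal A}\le C$ on square-summable sequences, at every $\xi$. Thus $\|I-t{\cal A}\|\le1-tc$ for a small fixed $t>0$.

Conjugating by the weights $e^{-\eps|n-j|}$ changes a bounded operator of finite range by $O(\eps)$. Hence, for small $\eps$, the map $\xi\mapsto\xi-t\nabla\sum F_n$ is a contraction for the norm
$$\sup_j\Big(\sum_ne^{-2\eps|n-j|}|\xi_n|^2\Big)^{1/2},$$
which is equivalent to $\sup_n|\xi_n|$. This gives existence and uniqueness. The contraction constant and the gradient at $\xi=0$ are bounded independently of $A_1$, once $\eta_0$ is small enough. So $\xi(k)$ has a bound independent of $A_1$, and we take $A_1$ larger than that bound.

The series ${\cal A}^{-1}=t\sum_i(I-t{\cal A})^i$ shows that the entries of ${\cal A}^{-1}$ decay exponentially. The implicit function theorem, in the space of bounded sequences, gives the regularity. The derivative $\partial\xi/\partial k_n$ is ${\cal A}^{-1}$ applied to a bounded vector supported near $n$. The derivative $\partial^2\xi/\partial k_j\partial k_n$ is ${\cal A}^{-1}$ applied to a vector of size $Cq^{|l-j|+|l-n|}$ at $l$. After increasing $q$ we obtain (\ref{decay}). The same formulas give the continuity statement.
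\QED

An integer sequence $k$ with $|\theta-\pi k_n|\le A_0$ is called {\it minimal} if
$$\sum_l\big(e_l(k')-e_l(k)\big)\ge0$$
for every admissible integer sequence $k'$ that differs from $k$ at finitely many places. The series converges by (\ref{decay}). Shifts and pointwise limits of minimal sequences are minimal.

\begin{prop}\label{reduce}
If $(k,\xi)$ represents a ground state as in Proposition~\ref{apriori}, then $\xi=\xi(k)$ and $k$ is minimal.
\end{prop}
\Pf
For integer $k'$ and $\sup|\xi_n'|\le A_1$, the inequality $W\ge1-\cos$ and (\ref{normal}) give
$$F_n\ge E_n-\tau_n+\tau_{n-1}+2\ell+\tfrac14(4+\sigma)\ell^2 .$$
By Proposition~\ref{apriori}, equality holds at $(k,\xi)$ and for all nearby $\xi'$. So $\xi$ is a bounded critical point, and $\xi=\xi(k)$.

Given $k'$, take $\xi_n'=\xi_n(k')$ for $|n|\le N$ and $\xi_n'=\xi_n(k)$ otherwise. This is an allowed variation of the ground state. The inequality above then yields $\sum(F_n(k',\xi')-F_n(k,\xi))\ge0$. Let $N\to\infty$, using (\ref{decay}).
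\QED

\section{The twist property.}

Introduce heights $K_n$ with $k_n=K_n-K_{n-1}$, and write $\partial_a=\partial/\partial K_a$. Increasing $K_a$ by one moves a vortex from gap $a+1$ to gap $a$. Set
$$M_{ab}(k)=\sum_l\partial_a\partial_be_l(k).$$

\begin{prop}\label{twist}
There is $\Gamma>1$ such that, for all admissible $k$ and all $a\ne b$,
\begin{equation}\label{tw}
c\,\Gamma^{-|a-b|}\le-M_{ab}\le Cq^{|a-b|}.
\end{equation}
If $\eta\to0$ and $\ell\to\infty$, then $-M_{ab}\to4\pi^2\sigma\lambda^{|a-b|}/\sqrt{\sigma(4+\sigma)}$, uniformly in $k$.
\end{prop}
\Pf
The upper bound follows from (\ref{decay}), after increasing $q$. Let ${\cal Q}$ be the Hessian of $\sum F_n$ in $(K,\xi)$ at $(k,\xi(k))$. In this proof the same letters denote square-summable variations. Since $\xi(k)$ is critical, $M$ is the Schur complement of ${\cal Q}$:
$$\langle K,MK\rangle=\min_\xi{\cal Q}(K,\xi).$$

\step1 Separating a scalar chain.
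Put $u_n=\bar v_n-\pi K_n$. By (\ref{bbar}), the variation of $\bar b_n$ is $s_n-(u_n-u_{n-1})$. Apart from the contribution of $\zeta_nR_n$, the form ${\cal Q}$ is the sum over $n$ of
$$2\|g_n\|_\Lambda^2+2\|v_n-\bar v_n\|^2+\tfrac2\sigma\|b_n^\circ\|^2+4(u_n+\pi K_n)^2+{\cal Q}_n(u_n-u_{n-1},s_n,\gamma_n),$$
where
$${\cal Q}_n(t,s,\gamma)=\tfrac4\sigma(s-t)^2+\omega_n^+(s+\gamma)^2+\omega_n^-(s-\gamma)^2,\qquad c\ell\le\omega_n^\pm\le\ell .$$
This form is comparable to $t^2+\ell s^2+\ell\gamma^2$. Completing the square in $(s,\gamma)$ writes it as $\chi_nt^2$ plus a positive definite form in two new variables. Here $c\le\chi_n\le C$ and $\chi_n=4/\sigma+O(1/\ell)$.

Let $w_n$ consist of these two variables, scaled by $\sqrt\ell$, together with $g_n$, $v_n-\bar v_n$ and $b_n^\circ$. The map $(K,\xi)\mapsto(K,u,w)$ and its inverse are bounded and of finite range. We obtain
$${\cal Q}=\sum_n\big[4(u_n+\pi K_n)^2+\chi_n(u_n-u_{n-1})^2+\langle w_n,P_nw_n\rangle\big]+{\cal R}(K,u,w),$$
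where $P_n\ge c$, and ${\cal R}$ has finite range and norm $O(\eta)$.

\step2 Eliminating $w$.
Set $\Gamma=(5+2\sup\chi)/\inf\chi$, using the uniform bounds on $\chi_n$. Call a matrix $Z$ {\it small} if
$$\sup_a\sum_b\Gamma^{|a-b|}\big(|Z(a,b)|+|Z(b,a)|\big)\le C\eta .$$
Minimize over $w$, inverting the $w$-block by a Neumann series around ${\rm diag}(P_n)$. A term containing $i$ factors of ${\cal R}$ has norm at most $(C\eta)^i$ and range at most $Ci$. Hence, if $\eta_0$ is small, the result is
$$\langle u,({\cal L}+Z_1)u\rangle+2\langle u,(4\pi I+Z_2)K\rangle+\langle K,(4\pi^2I+Z_3)K\rangle$$
with small matrices $Z_1,Z_2,Z_3$. Here
$$({\cal L}u)_n=4u_n+\chi_n(u_n-u_{n-1})+\chi_{n+1}(u_n-u_{n+1}).$$
With $G=({\cal L}+Z_1)^{-1}$, minimizing over $u$ gives
\begin{equation}\label{schur}
M=4\pi^2I+Z_3-(4\pi I+Z_2)^TG\,(4\pi I+Z_2).
\end{equation}

\step3 Positivity of $G$.
The entries of $Z_1$ may have either sign, so the maximum principle does not apply to $G$. It does apply to $G_0=({\cal L}+I)^{-1}$, whose entries are therefore nonnegative. The equation for $G_0(a,\cdot)$ then gives $G_0(a,a)\ge c$ and the Harnack inequality
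\begin{equation}\label{harnack}
G_0(a,b\pm1)\le\Gamma\,G_0(a,b).
\end{equation}
Consequently $G_0(a,b)\ge c\Gamma^{-|a-b|}$, and $|(G_0Z_1)(a,b)|\le C\eta\,G_0(a,b)$. Thus the matrix $G_1=G_0(I-Z_1)$ has nonnegative entries, and its norm is at most $(1+C\eta)/5<1$. Since ${\cal L}+Z_1=({\cal L}+I)(I-G_1)$,
$$G=\sum_{i\ge0}G_1^{\,i}\,G_0 .$$
It follows that $G\ge G_0$ entrywise and that $G$ satisfies (\ref{harnack}). By symmetry it does so in both indices.

Each term of (\ref{schur}) containing $Z_2$ or $Z_3$ is now bounded entrywise by $C\eta\,G$. Therefore
$$M_{ab}=-\big(16\pi^2+O(\eta)\big)\,G(a,b)\qquad(a\ne b),$$
which proves (\ref{tw}). When $\eta\to0$ and $\ell\to\infty$, $G$ tends in norm to $\frac\sigma4(\sigma-\Delta)^{-1}$, where $\Delta$ is the second difference operator. The kernel of $(\sigma-\Delta)^{-1}$ is $\lambda^{|a-b|}/\sqrt{\sigma(4+\sigma)}$.
\QED

\section{The energy as a function of the vortex density.}

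For $|\theta-\pi\nu|\le A_0+2\pi$ the sequences $k^{t,\nu}$ are admissible, and we define
$$\eps(\nu,\theta)=\int_0^1e_0(k^{t,\nu},\theta)\,dt .$$
By (\ref{decay}), $\eps$ is continuous and the integrand is a uniform limit of step functions of $t$. For every $t$,
\begin{equation}\label{avg}
\frac1N\sum_{l=1}^Ne_l(k^{t,\nu},\theta)\longrightarrow\eps(\nu,\theta).
\end{equation}
For irrational $\nu$ this is equidistribution. For $\nu=P/Q$ it holds because the integrand is constant on each interval $[i/Q,(i+1)/Q)$.

To differentiate in $\nu$, we replace $\lfloor\cdot\rfloor$ by a smooth nondecreasing function $\varphi$ with $\varphi(t+1)=\varphi(t)+1$, equal to $\lfloor t\rfloor$ outside a small neighborhood of $\ZZ$. The heights $K_n=\varphi(t+n\nu)$ still give admissible sequences. The corresponding average $\eps_\varphi$ tends uniformly to $\eps$ as the neighborhood shrinks. Termwise differentiation below is justified by (\ref{decay}).

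\begin{lem}\label{atoms}
Suppose that $c_j\le-M_{ab}\le c_j'$ for all admissible $k$ whenever $|a-b|=j\ge1$, where $c_j,c_j'\ge0$ decay exponentially. Then, as measures in $\nu$,
\begin{equation}\label{at}
\sum_{j\ge1}jc_j\sum_{i\in\ZZ}\delta_{i/j}\ \le\ \partial_\nu^2\eps\ \le\ \sum_{j\ge1}jc_j'\sum_{i\in\ZZ}\delta_{i/j}.
\end{equation}
\end{lem}
\Pf
Let $t_n=t+n\nu$. Then
$$\partial_\nu^2\eps_\varphi=\int_0^1\Big[\sum_nn^2\varphi''(t_n)\,\partial_ne_0+\sum_{l,n}ln\,\varphi'(t_l)\varphi'(t_n)\,\partial_l\partial_ne_0\Big]dt .$$
The function $\sum_nn^2\varphi'(t_n)\partial_ne_0$ is periodic in $t$, so its derivative integrates to zero. Subtracting that integral and symmetrizing gives
\begin{align*}
\partial_\nu^2\eps_\varphi&=-\frac12\sum_{l,n}(l-n)^2\int_0^1\varphi'(t_l)\varphi'(t_n)\,\partial_l\partial_ne_0\,dt\\
&=-\frac12\sum_{j\ne0}j^2\int_0^1\varphi'(t)\varphi'(t+j\nu)\,M_{0j}\,dt .
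\end{align*}
In the last step we put $j=n-l$, translated $t$ by $l\nu$, and summed over $l$. As a function of $\nu$, the integral $\int_0^1\varphi'(t)\varphi'(t+j\nu)\,dt$ is nonnegative and has mass one on each unit interval. It tends weakly to $|j|^{-1}\sum_i\delta_{i/j}$. This proves (\ref{at}).
\QED

By Proposition~\ref{twist}, $\eps$ is strictly convex in $\nu$. It has a corner at every rational, and its second derivative has no other part. We still need to know how the slope of $\eps$ moves with the field. This does not follow from the twist property, since $\theta$ does not enter as a chemical potential. We use a reflection symmetry instead.

\begin{lem}\label{mixed}
The mixed derivative $\partial_\nu\partial_\theta\eps$ is a bounded function, and $-C\le\partial_\nu\partial_\theta\eps\le-c$. It tends uniformly to $-4\pi/\sigma$ when $\eta\to0$ and $\ell\to\infty$.
\end{lem}
\Pf
\step1 A first moment formula.
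We have $\partial_\theta e_0=m_0+\sum_j\partial_{\xi_j}F_0\cdot\partial_\theta\xi_j$. By shift invariance, the $t$-integral of the last sum equals that of $\sum_l\partial_{\xi_0}F_l\cdot\partial_\theta\xi_0$, which is zero. Thus $\partial_\theta\eps=\int_0^1m_0(k^{t,\nu})\,dt$.

The smoothed version of this integral has $\nu$-derivative
$$\int_0^1\sum_nn\,\varphi'(t_n)\,\partial_nm_0\,dt=-\int_0^1\varphi'(t)\sum_ll\,\partial_0m_l\,dt,$$
which is uniformly bounded. Let $\nu$ be irrational, and let $t$ range over the shrinking part of the support of $\varphi'$ near 0. Then $K_0=\varphi(t)$ runs from $-1$ to $0$, while $K_n\to\lfloor n\nu\rfloor$ for $n\ne0$. By dominated convergence, for almost every $\nu$,
\begin{equation}\label{moment}
\partial_\nu\partial_\theta\eps=-\sum_ll\,\big(m_l(k^+)-m_l(k^-)\big).
\end{equation}
Here $k^+$ has heights $\lfloor n\nu\rfloor$, and $k^-$ has the same heights except that $K_0=-1$. Since $\lfloor-n\nu\rfloor=-1-\lfloor n\nu\rfloor$ for $n\ne0$, we have
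\begin{equation}\label{mirror}
k_n^-=k^+_{1-n},\qquad k_n^+-k_n^-=\delta_{n0}-\delta_{n1}.
\end{equation}

\step2 Dropping the remainder.
Let $\xi^0(k)$ be the critical point of Lemma~\ref{elim} when $\zeta_nR_n$ is omitted from (\ref{F}). Put $T_l(k)=-4\bar b_l/\sigma$, evaluated at $\xi^0(k)$. The contraction property and (\ref{cauchy}) give $\xi-\xi^0=O(\eta)$. Since $\partial_\theta\ell=-\ell/\theta$ and $1/\theta=O(\eta)$, it follows that $m_l=T_l+O(\eta)$.

Both $m_l$ and $T_l$ satisfy (\ref{decay}). Hence replacing $m_l$ by $T_l$ in (\ref{moment}) causes an error of at most $C\sum_l|l|\min(\eta,q^{|l|})$. This tends to zero with $\eta$.

\step3 The sign.
By uniqueness and the symmetry $\gamma\to-\gamma$, the critical point $\xi^0$ has $\gamma_n=0$. Its equations in $s_n$ and $\bar v_n$ are $T_n=2\ell W'(s_n)$ and $4\bar v_n=T_{n+1}-T_n$. So (\ref{bbar}) becomes
$$(2\ell W')^{-1}(T_n)+\tfrac\sigma4T_n-\tfrac14\Delta T_n=\theta-\tfrac\pi2-\pi k_n .$$
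By the maximum principle this equation has only one bounded solution. Therefore (\ref{mirror}) gives $T_n(k^-)=T_{1-n}(k^+)$.

The difference $\hat T=T(k^+)-T(k^-)$ decays exponentially, satisfies $\hat T_{1-n}=-\hat T_n$, and solves
$$\big(\rho_n+\tfrac\sigma4\big)\hat T_n-\tfrac14\Delta\hat T_n=\pi(\delta_{n1}-\delta_{n0}),\qquad0\le\rho_n=\rho_{1-n}\le C/\ell .$$
Here $\rho_n$ is a difference quotient of $(2\ell W')^{-1}$. The maximum principle on $n\ge1$, with $\hat T_0=-\hat T_1$, shows that $\hat T_n\ge0$ there. Multiplying the equation by $n$ and summing gives
$$\sum_{n\ge1}(2n-1)\big(\rho_n+\tfrac\sigma4\big)\hat T_n=\pi.$$
Hence $\sum_nn\hat T_n=\sum_{n\ge1}(2n-1)\hat T_n$ lies between $\pi/(\sigma/4+C/\ell)$ and $4\pi/\sigma$. With Step~2, this proves the lemma for small $\eta_0$.
\QED

\section{The ground states.}

\begin{lem}\label{cross}
Let $K,K'$ be integer heights of two minimal sequences, for the same $\theta$. Let $D^\pm$ be the positive and negative parts of $D=K'-K$. Then
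\begin{enumerate}
\item[(a)] $\sum_{a,b}D_a^+D_b^-\,\Gamma^{-|a-b|}<\infty$;
\item[(b)] if $D^+$ or $D^-$ has finite support, then $D^+=0$ or $D^-=0$.
\end{enumerate}
\end{lem}
\Pf
Let ${\cal E}_N=\sum_{|l|\le N}e_l$, regarded as a function of the heights. If $k$ is minimal and $\tilde k$ is any admissible integer sequence, then
\begin{equation}\label{quasi}
{\cal E}_N(k)\le{\cal E}_N(\tilde k)+C .
\end{equation}
To see this, replace $k$ by $\tilde k$ on $[-N,N]$ and use (\ref{decay}).

The increments of $K\vee K'$ and $K\wedge K'$ lie between those of $K$ and $K'$. So the heights $K\wedge K'+sD^++tD^-$ give admissible sequences for $s,t\in[0,1]$. Along this family,
\begin{multline}\label{sub}
{\cal E}_N(K\vee K')+{\cal E}_N(K\wedge K')-{\cal E}_N(K)-{\cal E}_N(K')\\
=\sum_{a,b}D_a^+D_b^-\int_0^1\!\!\int_0^1\partial_a\partial_b{\cal E}_N\,ds\,dt .
\end{multline}
The left side is at least $-C$, by (\ref{quasi}). Since $D$ has bounded increments, $D_a^+D_b^-\le C|a-b|^2$. By (\ref{decay}), replacing $\partial_a\partial_b{\cal E}_N$ by $M_{ab}$ for $|a|\le N$, and by zero otherwise, changes the right side by at most $C$. Now (\ref{tw}) gives (a).

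For (b), suppose that $D^+$ has finite support. Then $K\vee K'=K+D^+$ and $K\wedge K'=K'-D^+$ are finite variations of $K$ and $K'$. As $N\to\infty$, the left side of (\ref{sub}) therefore has a nonnegative limit. By (\ref{tw}), the limit of the right side is negative unless $D^+=0$ or $D^-=0$. The other case is symmetric.
\QED

\begin{prop}\label{order}
The function $\eps(\cdot,\theta)$ has a unique minimizer $\nu$, and $|\theta-\pi\nu|\le A_0$. Every minimal sequence satisfies (\ref{balance}) with this $\nu$. Every limit of its shifts to infinity coincides, for large $n$, with some $k^{t,\nu}$.
\end{prop}
\Pf
Minimal sequences exist by Lemma~\ref{compact} and Proposition~\ref{reduce}. Let $k$ be one.

\step1 Limits at infinity.
Let $k^*$ be a pointwise limit of shifts $k_{\,\cdot+n}$ with $|n|\to\infty$. It is minimal. For integers $i$ and $j\ge1$, apply Lemma~\ref{cross}(a) to $K$ and $K'=K_{\,\cdot+j}-i$. For each distance, only finitely many pairs $a,b$ at that distance have $D_a>0>D_b$. Hence $K^*_{n+j}-K^*_n-i$ does not take both signs.

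It follows that the sums of $j$ consecutive terms of $k^*$ take at most two values, and these are adjacent integers. Their maxima are subadditive in $j$ and their minima are superadditive. So there is a number $\nu^*$ such that $j\nu^*$ lies between the minimum and the maximum, for every $j$. In particular $|\theta-\pi\nu^*|\le A_0$, and the oscillation of $K_n^*-n\nu^*$ is at most one.

If $\nu^*$ is irrational, let $t=\sup(K_n^*-n\nu^*)$. Then $K_n^*=\lfloor n\nu^*+t\rfloor$, with at most one exception. If $\nu^*=P/Q$, then $K^*_{n+Q}-K_n^*-P$ has one sign and bounded sums along each residue class modulo $Q$. It therefore vanishes for large $n$. For such $n$ the sequence $K_n^*-n\nu^*$ is $Q$-periodic. Its oscillation there is less than one, because two of its values can differ by an integer only if their indices agree modulo $Q$. So again $K_n^*=\lfloor n\nu^*+t\rfloor$ for large $n$.

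By (\ref{avg}), and by (\ref{quasi}) applied on long intervals far to the right, $\nu^*$ minimizes $\eps(\cdot,\theta)$. By strict convexity the minimizer $\nu$ is unique. Thus $\nu^*=\nu$ for every choice of $k$ and $k^*$.

\step2 The sequence itself.
Let $i<j\nu$ and $D_n=K_{n+j}-K_n-i$. In every limit $k^*$, the sums of $j$ consecutive terms are integers not less than $j\nu-1$, and hence not less than $i$. By compactness, $D_n\ge0$ for large $|n|$.

By Lemma~\ref{cross}(b), either $D\ge0$ or $D\le0$. In the second case $D_n=0$ for large $|n|$, which would give $\nu=i/j$. So $K_{n+j}-K_n\ge i$ for all $n$. In the same way, $K_{n+j}-K_n\le i$ whenever $i>j\nu$. These inequalities imply (\ref{balance}).
\QED

\noindent{\it Proof of Theorem~\ref{main}:}\
Let $\nu(\theta)$ be the minimizer in Proposition~\ref{order}. It is continuous, because $\eps$ is continuous and the minimizer is unique.

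\step1 Structure of the ground states.
Part (i) follows from Lemmas~\ref{compact} and~\ref{first} and Propositions~\ref{reduce} and~\ref{order}.

Suppose $\nu$ is irrational. By (\ref{balance}), $K_n\le n\nu+t\le K_n+1$ for some $t$ and all $n$. Since $n\nu+t$ is an integer for at most one $n$, the sequence $k$ is Sturmian, and it is not periodic. Every other Sturmian sequence of slope $\nu$ is a limit of shifts of $k$. By Lemma~\ref{compact}, it too belongs to a ground state. This proves (ii).

Suppose $\nu=P/Q$. Applying Lemma~\ref{compact} twice to shifts of a ground state, and using Proposition~\ref{order}, we obtain a ground state with vortex numbers $k^{t,P/Q}$. These sequences are all shifts of $k^{0,P/Q}$, and their least period is $Q$. Since $\xi=\xi(k)$, the ground state has the same period. Any periodic ground state is a limit of its own shifts, so its vortex numbers are also of this form. This proves (iii).

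\step2 The steps.
Let $\eps_\pm'(\nu,\theta)$ denote the one-sided derivatives in $\nu$. Then $\nu=\nu(\theta)$ if and only if $\eps_-'(\nu,\theta)\le0\le\eps_+'(\nu,\theta)$. By Lemma~\ref{mixed}, for $\theta<\theta'$,
\begin{equation}\label{move}
c(\theta'-\theta)\le\eps_\pm'(\nu,\theta)-\eps_\pm'(\nu,\theta')\le C(\theta'-\theta).
\end{equation}
Hence $\nu(\theta)$ is nondecreasing.

Let $P/Q$ lie in the interior of its range, with preimage $[\theta_1,\theta_2]$. The endpoints satisfy $\eps_-'(P/Q,\theta_1)=0$ and $\eps_+'(P/Q,\theta_2)=0$. Therefore
\begin{equation}\label{width}
\eps_+'(P/Q,\theta_1)-\eps_+'(P/Q,\theta_2)=\partial_\nu^2\eps(\{P/Q\},\theta_1).
\end{equation}
By (\ref{tw}) and (\ref{at}), this atom lies between $c\Gamma^{-Q}$ and $C\sum_{Q|j}jq^j$. With (\ref{move}) and $\theta=HpL$, we obtain the bounds on the length in (iv).

In the limit of (v) we have $\eta\to0$ and $\ell\to\infty$. By Proposition~\ref{twist} and (\ref{at}), the atom tends to
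$$\frac{4\pi^2\sigma}{\sqrt{\sigma(4+\sigma)}}\sum_{Q|j}j\lambda^j=\frac{4\pi^2}\sigma\,w_Q .$$
By Lemma~\ref{mixed}, the left side of (\ref{width}) is $(4\pi/\sigma+o(1))(\theta_2-\theta_1)$. Thus $\theta_2-\theta_1\to\pi w_Q$, which is (v).

\step3 Completeness.
Fix $Q$. Suppose $\theta<\theta'$, and that $[\nu(\theta),\nu(\theta')]$ contains no fraction with denominator at most $Q$. By (\ref{move}) and (\ref{at}),
$$c(\theta'-\theta)\le\eps_+'(\nu(\theta'),\theta)-\eps_-'(\nu(\theta),\theta)\le C\sum_{j>Q}j^2q^j .$$
For fixed $L$, the fractions with denominator at most $Q$ divide the range of $\nu$ into $O(Q^2)$ intervals. So the set where $\nu$ is irrational is covered by $O(Q^2)$ intervals of length exponentially small in $Q$. Its Hausdorff dimension is therefore zero. For large $L$ the bound $|\pi\nu-HpL|\le C$ shows that $\nu$ is not constant. Being continuous, it takes uncountably many irrational values.
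\QED

\begin{cor}\label{finite}
Let $H\in J_L$ and $j\ge1$. There is $n_0$, independent of the number of planes, with the following property. In every minimizer for a finite stack, each block of $j$ gaps at distance at least $n_0$ from the top and bottom has well-defined vortex numbers, and these satisfy (\ref{balance}).
\end{cor}
\Pf
Otherwise there are offending blocks arbitrarily far from both ends. Shift them to the origin and apply Lemma~\ref{compact}. The limit is a ground state that contradicts Theorem~\ref{main}(i).
\QED

\begin{rem}\rm
The map $(\psi_n(x),\Theta_n(x))\mapsto(\overline\psi_n(-x),-\Theta_n(-x))$ preserves the energy and the vortex numbers. By uniqueness, it fixes every ground state up to gauge. With (\ref{edge}), this gives $\Psi_n(0)\equiv\pi k_n$ modulo $2\pi$. So a gap has a vortex on the center line exactly when $k_n$ is odd, and the period-2 state is staggered there.
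\end{rem}

\begin{rem}\rm
A periodic configuration with least energy per layer among all periods is a ground state, since a local improvement could be repeated periodically. Hence, when $\nu(H)$ is irrational, minimization over all periodic configurations of the slab has no solution.
\end{rem}

\section{Conclusions}

At fixed coupling, a wide sample in a strong field does not pass directly from one vortex plane configuration to the next, as it does in the limit $r\to0$ of \cite{ABB1}. The new vortices enter a growing fraction of the gaps. That fraction varies continuously with $H$ and locks at every rational value. Ground states of every period occur, and for uncountably many fields all ground states are quasiperiodic.

The lower limit $H\sim\sqrt L$ is the scale at which the bulk term of \cite{ABB2}, of order $L/H^4$, becomes comparable with the energy $1/L$ that selects the vortex numbers. Our proof says nothing about lower fields, where that term should favor the staggered lattice. Nor does it cover the regime $Hp\ll\kappa$ studied in \cite{Ko}, in which the cancellation in (\ref{cancel}) is absent. How the staircase gives way to the bulk lattice remains open.

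\end{document}
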